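\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}^2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\La}{\mathrm{L}}
\newcommand{\Sm}{\mathrm{S}}
\newcommand{\nn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}

\title[A short proof of the model reduction for 2D Euler]{A short proof of the
stochastic model reduction to 2D Euler equations with transport noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

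\begin{document}

\begin{abstract}
Flandoli and Pappalettera showed that the large scales of a two-scale Euler
system converge to the 2D Euler equations with Stratonovich transport noise.
A short, self-contained proof of their theorem is given. Two explicit
correctors, added to the particle trajectories, replace the time discretization
and the Nakao method. Under the original assumptions, the convergence obtained
is uniform in time, with an algebraic rate for the velocity.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the following pair of Euler-type equations on
$\T=\R^2/\Z^2$, for a large scale vorticity $\xi^\epsilon_\La$ and a small scale
vorticity $\xi^\epsilon_\Sm$:
\begin{equation}\label{eq:E}\tag{E}
\begin{cases}
d\xi^\epsilon_\La+(u^\epsilon_\La+u^\epsilon_\Sm)\cdot\nabla\xi^\epsilon_\La\,dt=0,\\
d\xi^\epsilon_\Sm+u^\epsilon_\La\cdot\nabla\xi^\epsilon_\Sm\,dt
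 =-\epsilon^{-2}\xi^\epsilon_\Sm\,dt+\epsilon^{-2}dW,\\
u^\epsilon_\La=K*\xi^\epsilon_\La,\quad u^\epsilon_\Sm=K*\xi^\epsilon_\Sm,
 \quad \xi^\epsilon_\La|_{t=0}=\xi_0 .
\end{cases}
\end{equation}
Here $\epsilon\in(0,1]$, $K$ is the Biot-Savart kernel, and
$W_t=\sum_{k\in\N}\theta_k\beta^k_t$ with independent standard Brownian motions
$\beta^k$. The small scales start from the invariant law of the linear part of
their equation. On the noise we assume, as in \cite{FP21}:
\begin{itemize}
\item[(\textbf{A1})] each $\theta_k\in C^1(\T)$ has zero mean, and
$\sum_k\|\nabla\theta_k\|_{L^\infty}<\infty$.
\end{itemize}
Flandoli and Pappalettera \cite{FP21} proposed \eqref{eq:E} as a model for a fluid
with three time scales. They identified the limit of $\xi^\epsilon_\La$ as
$\epsilon\to0$: setting $\sigma_k=K*\theta_k$, it solves
\begin{equation}\label{eq:lim}
\begin{cases}
d\xi_\La+u_\La\cdot\nabla\xi_\La\,dt
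 =-\sum_k\sigma_k\cdot\nabla\xi_\La\circ d\beta^k,\\
u_\La=K*\xi_\La,\quad \xi_\La|_{t=0}=\xi_0 .
\end{cases}
\end{equation}
We prove their result in the following form. Solutions are Lagrangian, see
Definitions~\ref{def:E} and~\ref{def:lim}.

\begin{thm}\label{thm:main}
Assume (A1). Let $T>0$ and let $\xi_0\in L^\infty(\T)$ have zero mean. Then
\eqref{eq:E} and \eqref{eq:lim} have unique solutions on $[0,T]$, and for every
$f\in L^1(\T)$
\begin{equation}\label{eq:main1}
\lim_{\epsilon\to0}\E\Big[\sup_{t\le T}\Big|\int_{\T}
\big(\xi^\epsilon_\La(t,x)-\xi_\La(t,x)\big)f(x)\,dx\Big|\Big]=0 .
\end{equation}
The velocities have paths in $C([0,T],L^2(\T,\R^2))$, and there are $C,\kappa>0$
such that, for all small $\epsilon$,
\begin{equation}\label{eq:main2}
\E\Big[\sup_{t\le T}\|u^\epsilon_\La(t)-u_\La(t)\|_{L^2}^2\Big]^{1/2}
\le C\epsilon^\kappa .
\end{equation}
\end{thm}

This contains \cite[Theorems 1.1 and 6.2]{FP21}. There, \eqref{eq:main1} is stated
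at fixed times and in $L^p([0,T])$, $p<\infty$, and the velocity converges in mean
in $C([0,T],L^1)$, with no rate.

The proof in \cite{FP21} works on a time grid whose mesh lies between $\epsilon^2$
and $\epsilon^{3/2}$. On each cell the noise terms are split into ten pieces. These
are controlled by three lemmas on increments and by Nakao's analysis of iterated
integrals. This is done for a simplified system and then carried over to
\eqref{eq:E}. The sequel \cite{FP22} fixes some details of that proof and adds the
self-advection of the small scales, which we do not consider. Wong-Zakai theorems
for bounded vorticity also follow from rough path theory \cite{RT24,GLN25}. That
route requires a rough solution theory and the convergence of the lifted noise, and
\cite{GLN25} works with finitely many $C^3$ vector fields. For viscous two-scale
systems, Debussche and Pappalettera \cite{DP24} use Eulerian correctors together
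with tightness.

Our proof rests on one identity. We add two small explicit terms to the position of
a fluid particle, and in the differential of the sum the fast terms cancel in pairs,
see \eqref{eq:three}. Hence the characteristics of \eqref{eq:E} solve the limit
equation of characteristics up to an error $O(\epsilon^{1/2})$, and the estimate
that gives uniqueness for that equation also gives convergence. We need no
discretization of the equations, no intermediate system and no compactness. No
result of \cite{FP21} is used. Besides basic It\^o calculus, we rely only on the
pointwise bounds \eqref{eq:K} for $K$ and on the existence of the flow of a
deterministic log-Lipschitz vector field.

The ingredients have a history. The reduction to characteristics and the splitting
of $\xi^\epsilon_\Sm$ in Section~\ref{sec:not} come from \cite{FP21}. The correctors
are those of the perturbed test function method \cite{PSV77}, applied to the
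coordinate function. For strong convergence in finite dimensions with regular
coefficients, see \cite{PS05,GM22}. Stability of measure-preserving characteristics
in $L^1$ is in \cite{MP94,BFM16}, and $L^2$ estimates of this kind go back to Loeper
\cite{Lo06}. What we add is the observation that the two tools fit together in
$L^2$ of the particle label. In that space the Biot-Savart drift is never
differentiated, and (A1) is enough to control the correctors.

Section~\ref{sec:mot} explains the choice of the correctors, and
Section~\ref{sec:not} sets up the problem. The characteristics are treated in
Section~\ref{sec:char} and the theorem is deduced in Section~\ref{sec:vort}. The
Appendix proves well posedness of \eqref{eq:E} for fixed $\epsilon$. It plays no
role in the convergence estimates.

\section{Motivations}\label{sec:mot}

This section is only a guide and is not used in the proofs. Consider a particle
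moved by a single mode,
\[
\dot X=\epsilon^{-2}z\,\sigma(X),\qquad dz=-\epsilon^{-2}z\,dt+d\beta,\qquad z_0=0 .
\]
If $e^{s\sigma}$ is the flow of $\sigma$, then $X_t=e^{(\beta_t-z_t)\sigma}X_0$,
while the Stratonovich solution is $e^{\beta_t\sigma}X_0$ (the Doss-Sussmann
representation, see \cite{Su78,Br22}). So the particle reaches its limit position
if it follows the field $w=z_t\sigma$ for one more unit of time. Since $w$ has size
$\epsilon$ and relaxes at rate $\epsilon^{-2}$, only the second order expansion
\[
X+w(X)+\tfrac12(w\cdot\nabla w)(X)
\]
of this displacement matters. We shall see that the same expression works with a
drift and with infinitely many non-commuting modes.

\section{Notation and preliminaries}\label{sec:not}

We write $\|\cdot\|_p$ for the norm of $L^p(\T)$. Constants, including those
implicit in $\lesssim$, depend only on $T$, $\|\xi_0\|_\infty$ and $\sum_ka_k$,
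where $a_k=\|\nabla\theta_k\|_\infty$. Since $K\in L^1$ and
$\partial_i\sigma_k=K*\partial_i\theta_k$, Young's inequality and, for the last
term, Parseval's identity give
\begin{equation}\label{eq:sigma}
\|\sigma_k\|_\infty+\|\nabla\sigma_k\|_\infty+\|\nabla^2\sigma_k\|_2\lesssim a_k .
\end{equation}

The $\beta^k$ are Brownian motions for a filtration $(\mathcal F_t)$ satisfying the
usual conditions. Let $z^k$ be the stationary Ornstein-Uhlenbeck processes
\[
dz^k=-\epsilon^{-2}z^k\,dt+d\beta^k,
\]
with independent $\mathcal F_0$-measurable initial values of law
$\mathcal N(0,\epsilon^2/2)$. Leaving the dependence on $\epsilon$ implicit, we set
\[
\Theta=\epsilon^{-2}\sum_kz^k\theta_k,\qquad w=\sum_kz^k\sigma_k,\qquad
A=\sum_ka_k|z^k| .
\]
Thus $d\Theta=-\epsilon^{-2}\Theta\,dt+\epsilon^{-2}dW$ and
$K*\Theta=\epsilon^{-2}w$. The initial datum of $\xi^\epsilon_\Sm$ is $\Theta_0$.
We have
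\begin{equation}\label{eq:A}
\sup_{t\le T}\|A_t\|_{L^6(\Omega)}\lesssim\epsilon,\qquad
\Big\|\sup_{t\le T}A_t\Big\|_{L^4(\Omega)}\lesssim\epsilon^{1/2}.
\end{equation}
By Minkowski's inequality it suffices to check both bounds for a single $|z^k|$. The
first is a Gaussian moment. For the second, $Z_s=\epsilon^{-1}z^k_{\epsilon^2s}$ is a
stationary Ornstein-Uhlenbeck process whose law does not depend on $\epsilon$, so
\[
\E\sup_{t\le T}|z^k_t|^4\le\epsilon^4\lceil T\epsilon^{-2}\rceil\,
\E\sup_{s\le1}|Z_s|^4\lesssim\epsilon^2 .
\]
This also shows that the series for $\Theta$ and $w$ converge a.s.\ in
$C([0,T],C^1)$.

Let $\gamma(r)=r\log(e+1/r)$, with $\gamma(0)=0$. This function is increasing,
$\gamma(r)\ge r$, and $\gamma(r)/r$ is decreasing. Hence
$\gamma(s)\le(1+s/r)\gamma(r)$ for $r>0$. In particular, for a random variable
$S\ge0$,
\begin{equation}\label{eq:gamma}
\|\gamma(S)\|_{L^2(\Omega)}\le2\gamma\big(\|S\|_{L^2(\Omega)}\big).
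\end{equation}

\subsection{Reformulation of the problem}

We label particles by $[0,1)^2\simeq\T$ and record their positions in $\R^2$,
regarding functions on $\T$ as periodic. Let $H=L^2([0,1)^2,\R^2)$, and let $\M$ be
the set of $X\in H$ which preserve the Lebesgue measure modulo $\Z^2$. It is closed
in $H$, being defined by $\int g(X)=\int g$ for all Lipschitz $g$ on $\T$. For
$X\in\M$ and $f\in L^\infty$, define $X_\#f\in L^\infty$ by
\[
\int(X_\#f)\,g=\int f\,g(X),\qquad g\in L^1(\T).
\]
Then $\|X_\#f\|_\infty\le\|f\|_\infty$, and $X_\#f=f\circ X^{-1}$ if $X$ is a
homeomorphism of $\T$.

Call a vector field $V$ on $[0,T]\times\T$ \emph{admissible} if it is continuous,
divergence-free, and
\[
|V_t(x)|\le N,\qquad |V_t(x)-V_t(y)|\le N\gamma(|x-y|)
\]
for some $N$. The least such $N$ is denoted by $N(V)$. It is classical that an
admissible field generates a unique flow, made of measure-preserving homeomorphisms
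(see \cite{MP94} or \cite[Lemma 3.1]{BFM16}).

Write $u=u^\epsilon_\La$. In terms of $\zeta=\xi^\epsilon_\Sm-\Theta$, the second
equation of \eqref{eq:E} reads
\[
\partial_t\zeta+u\cdot\nabla\zeta=-\epsilon^{-2}\zeta-u\cdot\nabla\Theta,
\qquad\zeta_0=0 .
\]
As in \cite[Section 6]{FP21}, both transport equations are read along
characteristics.

\begin{definition}\label{def:E}
A solution of \eqref{eq:E} is given by a pair $(u,b)$ of adapted, a.s.\ admissible
fields such that
\begin{equation}\label{eq:C}
\begin{gathered}
u_t=K*(\psi^\epsilon_t)_\#\xi_0,\qquad b_t=K*\zeta_t,\\
\zeta_t=-\int_0^te^{-\epsilon^{-2}(t-s)}\,
(\phi_{s,t})_\#(u_s\cdot\nabla\Theta_s)\,ds .
\end{gathered}
\end{equation}
Here $\phi_{s,t}$ is the flow of $u$ from time $s$ to time $t$, and $\psi^\epsilon$
is the flow of $v=u+b+\epsilon^{-2}w$ from time $0$. The vorticities are
$\xi^\epsilon_\La=\psi^\epsilon_\#\xi_0$ and $\xi^\epsilon_\Sm=\Theta+\zeta$.
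\end{definition}

Exactly one solution exists, see Proposition~\ref{prop:wp}. From \eqref{eq:C} we
read $\|u_t\|_\infty\lesssim1$ and
$\|b_t\|_\infty\lesssim\int_0^t\epsilon^{-2}e^{-\epsilon^{-2}(t-s)}A_s\,ds$.
Therefore, by \eqref{eq:A},
\begin{equation}\label{eq:b}
\sup_{t\le T}\big\|\,\|b_t\|_\infty\big\|_{L^6(\Omega)}\lesssim\epsilon .
\end{equation}

For the limit equation, let $c=\frac12\sum_k\sigma_k\cdot\nabla\sigma_k$ be the
It\^o-Stratonovich drift, and put
\[
F(X)=(K*X_\#\xi_0)(X)+c(X),\qquad X\in\M .
\]
The \emph{residual} of a continuous adapted $\M$-valued process $X$ is the
$H$-valued process
\[
\Res(X)_t=X_t-\id-\int_0^tF(X_s)\,ds-\sum_k\int_0^t\sigma_k(X_s)\,d\beta^k_s .
\]

\begin{definition}\label{def:lim}
A solution of \eqref{eq:lim} is a process $\xi_\La=\varphi_\#\xi_0$, where $\varphi$
is continuous, adapted, $\M$-valued and $\Res(\varphi)=0$.
\end{definition}

The condition $\Res(\varphi)=0$ is the It\^o form of
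$d\varphi=u_\La(\varphi)\,dt+\sum_k\sigma_k(\varphi)\circ d\beta^k$,
$\varphi_0=\id$. The limit in \cite{FP21} is defined by a stochastic flow of
measure-preserving homeomorphisms solving this equation, so it satisfies
Definition~\ref{def:lim}. Since we prove uniqueness in our larger class, it is the
same limit as ours.

\begin{rmk}
Two more points concern the comparison with \cite{FP21}. Assumption (A1) is also
stated there as $\sigma_k\in C^2$, $\sum_k\|\nabla^2\sigma_k\|_\infty<\infty$. This
implies our form of (A1), because $\theta_k=\operatorname{curl}\sigma_k$. Moreover,
the formula for $\zeta$ in the arXiv version of \cite{FP21} has the weight
$e^{-\epsilon^{-2}t}$, where Duhamel's formula gives $e^{-\epsilon^{-2}(t-s)}$. That
weight is smaller, and all our proofs apply to it unchanged.
\end{rmk}

\subsection{Properties of the Biot-Savart kernel}

The kernel $K$ is smooth off $\Z^2$, and near the origin it differs from the planar
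kernel by a smooth function. Thus, with $\rho(x)=\operatorname{dist}(x,\Z^2)$,
\begin{equation}\label{eq:K}
|K|\lesssim\rho^{-1},\qquad|\nabla K|\lesssim\rho^{-2}.
\end{equation}

\begin{lem}\label{lem:K}
For $p\in\{2,\infty\}$, $f\in L^\infty(\T)$ and $X,X',Y,Y'\in\M$,
\[
\|(K*Y_\#f)(X)-(K*Y'_\#f)(X')\|_p
\lesssim\|f\|_\infty\,\gamma\big(\|X-X'\|_p+\|Y-Y'\|_p\big).
\]
\end{lem}

\begin{proof}
Let $r=\|X-X'\|_p+\|Y-Y'\|_p$. We may assume $0<r<\infty$. For
$\eta,\eta'\in\R^2\setminus\Z^2$ and $m=\min(\rho(\eta),\rho(\eta'))$, \eqref{eq:K}
gives
\[
m\,|K(\eta)-K(\eta')|\lesssim1,\qquad m^2\,|K(\eta)-K(\eta')|\lesssim|\eta-\eta'| .
\]
The second bound follows from the mean value theorem if $|\eta-\eta'|\le m/2$, and
from the first bound otherwise. Adding $r$ times the first to the second,
\[
|K(\eta)-K(\eta')|\lesssim(r+|\eta-\eta'|)\big(\chi(\eta)+\chi(\eta')\big),
\qquad\chi=\frac1{\rho(\rho+r)} .
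\]
Now $(K*Y_\#f)(X(x))=\int K(X(x)-Y(y))f(y)\,dy$. So the difference in the statement,
at the point $x$, is at most a constant times
\[
\|f\|_\infty\int\Gamma(x,y)\big(r+|X-X'|(x)+|Y-Y'|(y)\big)\,dy,
\]
where $\Gamma(x,y)=\chi(X(x)-Y(y))+\chi(X'(x)-Y'(y))$. All four maps preserve
measure, so the integral of $\Gamma$ in either variable equals
$\Lambda=2\|\chi\|_1\le4\pi\log(1+1/r)$. Hence the operator with kernel $\Gamma$ has
norm at most $\Lambda$ on $L^\infty$ and, by Cauchy-Schwarz, on $L^2$. The $L^p$ norm
of the last display is therefore at most
$2\Lambda r\|f\|_\infty\lesssim\|f\|_\infty\gamma(r)$.
\end{proof}

We also need Osgood's inequality, in the following form.

\begin{lem}\label{lem:osgood}
Let $\lambda>0$, $\alpha=e^{-\lambda T}$, and let $\delta\ge0$ satisfy
$\delta^\alpha\le1/(2e)$. If $D\ge0$ is bounded and measurable, and
$D(t)\le\delta+\lambda\int_0^t\gamma(D(s))\,ds$ on $[0,T]$, then $D\le2\delta^\alpha$.
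\end{lem}

\begin{proof}
It suffices to treat $\delta>0$. Let $y(t)$ be the right-hand side and
$L=\log(e+1/y)$. Then $y'\le\lambda yL$, so $L'=-y'/(y+ey^2)\ge-\lambda L$ a.e.
Hence $L\ge\alpha L(0)$, which gives $1/y\ge\delta^{-\alpha}-e\ge\delta^{-\alpha}/2$.
\end{proof}

\section{Convergence of characteristics}\label{sec:char}

For a continuous $H$-valued process $X$, set
$\nn{X}_t=\E[\sup_{s\le t}\|X_s\|_2^2]^{1/2}$.

\begin{prop}\label{prop:char}
There is a unique continuous adapted $\M$-valued process $\varphi$ with
$\Res(\varphi)=0$. For some $\alpha>0$ and all small $\epsilon$,
\[
\nn{\psi^\epsilon-\varphi}_T\lesssim\epsilon^{\alpha/2}.
\]
\end{prop}

We first show that $\psi^\epsilon$ has a small residual, and then that processes
with close residuals are close.

\subsection{The corrected characteristics}

\begin{lem}\label{lem:res}
$\nn{\Res(\psi^\epsilon)}_T\lesssim\epsilon^{1/2}$.
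\end{lem}

\begin{proof}
Write $\psi=\psi^\epsilon$, recall that $v=u+b+\epsilon^{-2}w$, and define
\[
q=\tfrac12\,w\cdot\nabla w=\tfrac12\sum_{j,k}z^jz^k\,\sigma_j\cdot\nabla\sigma_k,
\qquad g^k=\tfrac12(w\cdot\nabla\sigma_k+\sigma_k\cdot\nabla w).
\]
By \eqref{eq:sigma} we have
$\|\sigma_j\cdot\nabla\sigma_k\|_{W^{1,2}}\lesssim a_ja_k$, and
\begin{equation}\label{eq:wq}
\|w\|_{W^{1,\infty}}\lesssim A,\qquad\|q\|_{W^{1,2}}\lesssim A^2,\qquad
\|g^k\|_2\lesssim a_kA .
\end{equation}
For $g\in W^{1,2}(\T,\R^2)$, the chain rule
$g(\psi_t)=g+\int_0^t(v_s\cdot\nabla g)(\psi_s)\,ds$ holds pathwise in $H$. Indeed it
holds for smooth $g$, and both sides are continuous in $g\in W^{1,2}$ because $v$ is
bounded and $\psi_s$ preserves measure. We take $g=\sigma_k$ and
$g=\sigma_j\cdot\nabla\sigma_k$, multiply by $z^k$ and $z^jz^k$ respectively, and
apply the product rule, using
\[
d(z^jz^k)=(\delta_{jk}-2\epsilon^{-2}z^jz^k)\,dt+z^jd\beta^k+z^kd\beta^j .
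\]
For fixed $\epsilon$ the resulting terms are $O(a_k)$ and $O(a_ja_k)$ in
$\nn{\cdot}_T$, so they can be summed. With all fields on the right evaluated at
$\psi$, we obtain
\begin{equation}\label{eq:three}
\begin{aligned}
d\psi&=\big(u+b+\epsilon^{-2}w\big)\,dt,\\
d[w(\psi)]&=\big(-\epsilon^{-2}w+2\epsilon^{-2}q+(u+b)\cdot\nabla w\big)\,dt
 +\textstyle\sum_k\sigma_k\,d\beta^k,\\
d[q(\psi)]&=\big(-2\epsilon^{-2}q+c+v\cdot\nabla q\big)\,dt
 +\textstyle\sum_kg^k\,d\beta^k .
\end{aligned}
\end{equation}
Add the three lines. The terms $\epsilon^{-2}w$ and $2\epsilon^{-2}q$ cancel, and
$(u+c)(\psi)=F(\psi)$. Hence
\[
\Res(\psi)_t=(w_0+q_0)-(w_t+q_t)(\psi_t)+\int_0^th_s(\psi_s)\,ds
+\sum_k\int_0^tg^k_s(\psi_s)\,d\beta^k_s,
\]
where $h=b+(u+b)\cdot\nabla w+v\cdot\nabla q$.

Composition with $\psi_s$ preserves $\|\cdot\|_2$, so we can estimate each term by
\eqref{eq:wq}. The terms outside the integrals are $\lesssim\sup_t(A_t+A_t^2)$, and
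contribute $O(\epsilon^{1/2})$ by \eqref{eq:A}. Next,
\[
\|h\|_2\lesssim\|b\|_\infty+(1+\|b\|_\infty)(A+A^2)+\epsilon^{-2}A^3 .
\]
By \eqref{eq:A}, \eqref{eq:b} and H\"older's inequality, this is $O(\epsilon)$ in
$L^2(\Omega)$, uniformly in time. Finally, by Doob's inequality and the It\^o
isometry in $H$, the stochastic integral contributes at most a constant times
$(\sum_ka_k^2\int_0^T\E A_s^2\,ds)^{1/2}\lesssim\epsilon$.
\end{proof}

\subsection{Stability of the limit equation}

\begin{lem}\label{lem:stab}
There are $\alpha,\delta_0>0$ with the following property. If $X,Y$ are continuous
adapted $\M$-valued processes and $\delta=\nn{\Res(X)-\Res(Y)}_T\le\delta_0$, then
$\nn{X-Y}_T\le4\delta^\alpha$.
\end{lem}

\begin{proof}
Lemma~\ref{lem:K}, applied to $\partial_i\sigma_k=K*\id_\#\partial_i\theta_k$, gives
$\|\nabla\sigma_k(X_s)-\nabla\sigma_k(Y_s)\|_2\lesssim a_k\gamma(\|X_s-Y_s\|_2)$.
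Together with \eqref{eq:sigma}, this bounds $c(X_s)-c(Y_s)$. The other part of $F$ is
covered by Lemma~\ref{lem:K} with $f=\xi_0$. Thus
\begin{align*}
\|F(X_s)-F(Y_s)\|_2&\lesssim\gamma(\|X_s-Y_s\|_2),\\
\|\sigma_k(X_s)-\sigma_k(Y_s)\|_2&\lesssim a_k\|X_s-Y_s\|_2 .
\end{align*}
Let $D(t)=\nn{X-Y}_t$. It is finite because $\delta<\infty$, $F$ is bounded and
$\sum_k\|\sigma_k\|_\infty^2<\infty$. We use Minkowski's inequality and
\eqref{eq:gamma} for the drift, and Doob's inequality and the It\^o isometry for the
noise. This gives
\begin{equation}\label{eq:diff}
\nn{(X-Y)-(\Res(X)-\Res(Y))}_t
\le C\int_0^t\gamma(D)\,ds+C\Big(\int_0^tD^2\,ds\Big)^{1/2}.
\end{equation}
Since $D$ is nondecreasing and $D\le\gamma(D)$, the last term is at most
\[
C\Big(D(t)\int_0^t\gamma(D)\,ds\Big)^{1/2}
\le\frac12D(t)+\frac{C^2}2\int_0^t\gamma(D)\,ds .
\]
Therefore $D(t)\le2\delta+(2C+C^2)\int_0^t\gamma(D)\,ds$, and Lemma~\ref{lem:osgood}
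applies.
\end{proof}

\subsection{Proof of Proposition \ref{prop:char}}

Uniqueness is Lemma~\ref{lem:stab} with $\delta=0$. By Lemmas~\ref{lem:res}
and~\ref{lem:stab}, for small $\epsilon'\le\epsilon$,
\[
\nn{\psi^\epsilon-\psi^{\epsilon'}}_T\lesssim\epsilon^{\alpha/2}.
\]
So $\psi^\epsilon$ converges, at the stated rate, to a continuous adapted process
$\varphi$. It takes values in $\M$, since $\M$ is closed. By \eqref{eq:diff},
$\nn{\Res(\psi^\epsilon)-\Res(\varphi)}_T\lesssim
\gamma(\nn{\psi^\epsilon-\varphi}_T)\to0$, and Lemma~\ref{lem:res} gives
$\Res(\varphi)=0$. \qed

\section{Convergence of the vorticity and velocity processes}\label{sec:vort}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Existence and uniqueness are contained in Propositions~\ref{prop:char}
and~\ref{prop:wp}. Recall that $\xi^\epsilon_\La=\psi^\epsilon_\#\xi_0$ and
$\xi_\La=\varphi_\#\xi_0$. For $f\in L^1(\T)$ and any Lipschitz $g$ on $\T$,
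\begin{align*}
\Big|\int(\xi^\epsilon_\La(t)-\xi_\La(t))f\Big|
&=\Big|\int\xi_0\,\big(f(\psi^\epsilon_t)-f(\varphi_t)\big)\Big|\\
&\le\|\xi_0\|_\infty\big(2\|f-g\|_1
 +\|\nabla g\|_\infty\|\psi^\epsilon_t-\varphi_t\|_2\big).
\end{align*}
Take the supremum in $t$ and the expectation. Letting $\epsilon\to0$ and then
$g\to f$ in $L^1$, we get \eqref{eq:main1}.

By Lemma~\ref{lem:K} with $X=X'=\id$, the map $Y\mapsto K*Y_\#\xi_0$ from $\M$ to
$L^2$ has modulus of continuity $C\gamma$. Hence the velocities have continuous paths
in $L^2$, and by \eqref{eq:gamma}
\[
\nn{u^\epsilon_\La-u_\La}_T\lesssim\gamma\big(\nn{\psi^\epsilon-\varphi}_T\big)
\lesssim\epsilon^{\alpha/4}.
\]
This is \eqref{eq:main2}.
\end{proof}

\appendix

\section{Well posedness of the two-scale system}

The following statement is part of \cite[Proposition 6.1]{FP21}. We prove it so as
not to depend on that paper. The argument is the usual Picard iteration under an
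Osgood condition, as in \cite{Ch98}.

\begin{prop}\label{prop:wp}
For each $\epsilon$, system \eqref{eq:E} has a unique solution in the sense of
Definition~\ref{def:E}.
\end{prop}

\begin{proof}
Fix $\epsilon$, and $\omega$ such that $\Theta,w\in C([0,T],C^1)$. Constants may now
depend on both. For an admissible pair $(u,b)$, let $G(u,b)=(\tilde u,\tilde b)$ be
given by the right-hand sides in \eqref{eq:C}, that is,
\[
\tilde u_t=K*(\psi_t)_\#\xi_0,\qquad
\tilde b_t=-\int_0^te^{-\epsilon^{-2}(t-s)}\,
K*(\phi_{s,t})_\#(u_s\cdot\nabla\Theta_s)\,ds .
\]
We use Lemma~\ref{lem:K} with $p=\infty$. Taking translations for $X,X'$, and
recalling that the flows are Lipschitz in time, we see that $\tilde u,\tilde b$ are
admissible, with $N(\tilde u)\lesssim1$ and $N(\tilde b)\lesssim N(u)$. In
particular $N$ stays bounded along the iterates $(u^n,b^n)=G^n(0,0)$.

\emph{Step 1: comparison}. Take two admissible pairs $(u,b)$ and $(u',b')$, and let
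constants depend also on a common bound for their values of $N$. Set
\begin{gather*}
m(t)=\|u_t-u'_t\|_\infty+\|b_t-b'_t\|_\infty,\\
\ell(t)=\|\psi_t-\psi'_t\|_\infty+\sup_{s\le t}\|\phi_{s,t}-\phi'_{s,t}\|_\infty,
\qquad I(t)=\int_0^t\big(m+\gamma(\ell)\big)\,ds,
\end{gather*}
and let $\tilde m$ be the analogue of $m$ for the images under $G$. Subtracting the
equations of the flows gives $\ell\lesssim I$. Lemma~\ref{lem:K} gives
$\tilde m(t)\lesssim\gamma(\ell(t))+\int_0^tm\,ds$. Hence
\begin{equation}\label{eq:picard}
\tilde m+\gamma(\ell)\lesssim\gamma(I).
\end{equation}
For two fixed points of $G$ we have $m=\tilde m$, so
$I(t)\lesssim\int_0^t\gamma(I)\,ds$ and $I=0$ by Lemma~\ref{lem:osgood}. This proves
uniqueness.

\emph{Step 2: existence}. Let $I_{n,j}$ correspond to the $n$-th and $j$-th iterates.
These functions are uniformly bounded, and by \eqref{eq:picard}
\[
I_{n+1,j+1}(t)\lesssim\int_0^t\big(\gamma(I_{n,j})+\gamma(I_{n+1,j+1})\big)\,ds .
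\]
By Fatou's lemma, $I_*=\limsup_{n,j\to\infty}I_{n,j}$ satisfies
$I_*(t)\lesssim\int_0^t\gamma(I_*)\,ds$, so $I_*(T)=0$. By \eqref{eq:picard} again,
the iterates are uniformly Cauchy. Their limit $(u,b)$ is admissible. Comparing
$(u^n,b^n)$ with $(u,b)$, we have $\sup m\to0$ and
$I(t)\le T\sup m+C\int_0^t\gamma(I)\,ds$. Thus $I(T)\to0$ by Lemma~\ref{lem:osgood},
and $G(u^n,b^n)\to G(u,b)$ by \eqref{eq:picard}. So $(u,b)$ is a fixed point. It is
adapted because every iterate is.
\end{proof}

\end{document}
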